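\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\bm{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inj}{Inj}

\title[Cumulants of Monochromatic Subgraph Counts]{A Cumulant Proof of the Limit Theorem for Monochromatic Subgraphs in Dense Multiplex Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Color the vertices of a dense multiplex network independently and uniformly with $c$ colors, and count in each layer the monochromatic copies of a prescribed graph. Daros Andrade and Bhattacharya showed that the standardized counts converge jointly to the sum of a Gaussian vector and an independent vector of double Wiener--It\^o integrals. We give a short proof of their theorem, in full generality, by computing the cumulants of the counts directly. To leading order, the $r$-th cumulant only sees configurations of $r$ copies strung together in a cycle, and every such configuration contributes the same amount. The argument needs no chaos expansion, invariance principle, or asymptotic independence theorem, and it also gives the convergence of all mixed moments.
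\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $c\ge 2$, and let $G_n$ be a simple graph on $[n]:=\{1,\dots,n\}$. Give the vertices independent colors $X_1,\dots,X_n$, each uniform on $[c]$, and call a set $S\subseteq[n]$ \emph{monochromatic} if all its vertices have the same color. For a fixed simple graph $H$, the number of monochromatic copies of $H$ in $G_n$ is
\begin{equation}\label{eq:T}
T(H,G_n):=\frac{1}{|\Aut(H)|}\sum_{\psi\in \Inj(H,G_n)}\I\{\underline{\psi}\text{ is monochromatic}\},
\end{equation}
where:
\begin{itemize}
\item $\Inj(H,G_n)$ is the set of injective maps $\psi:V(H)\to[n]$ that send edges of $H$ to edges of $G_n$;
\item $\underline{\psi}:=\psi(V(H))$ is the image of $\psi$;
\item $\Aut(H)$ is the group of automorphisms of $H$.
\end{itemize}
When the colors are birthdays and $H$ is a clique, \eqref{eq:T} counts groups of friends born on the same day \cite{DM}. When $c=2$ and $H=K_2$, it is a quadratic form in random signs, and statistics of this type underlie graph-based two-sample tests \cite{FR}.

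For dense graphs and a fixed number of colors, the limit law of \eqref{eq:T} is in general not Gaussian. It was studied for edges by Bhattacharya, Diaconis, and Mukherjee \cite{BDM}, and for general $H$ by Bhattacharya and Mukherjee \cite{BM}; see \cite{BDMM} for quadratic forms on graphs that need not be dense. Daros Andrade and Bhattacharya \cite{DB} then found the joint limit law of several such counts, taken in different graphs on a common colored vertex set. Their proof expands each count into multilinear forms, discards the forms of degree at least 3, and passes to Gaussian variables by an invariance principle. The resulting stochastic integral is split in two. The two pieces are handled using a cut-norm continuity estimate for conditional kernels, the asymptotic independence criterion of Nourdin and Rosi\'nski \cite{NR}, and a central limit theorem for series of $\chi^2$ variables.

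In this paper we prove the theorem of \cite{DB} without these steps. We expand the $r$-th cumulant of \eqref{eq:T} as a sum over $r$-tuples of copies of $H$. A copy that meets the others in at most one vertex is independent of them, and counting vertices then leaves only the tuples in which the copies form a cycle. Hence the cumulants are, up to a vanishing error, constant multiples of the cycle densities of one kernel (Proposition \ref{ppn:cumulant}). The cumulants of a double Wiener--It\^o integral have the same form, and the theorem follows by comparing the two.

The method has clear precedents. Cumulants were applied to subgraph counts in random graphs by Janson \cite{J88} (see also \cite{FMN}), and M\'eliot \cite{Meliot} used them for graphon-based random graphs in a degenerate regime with the same scaling as ours. For $H=K_2$ the centered count is a weighted degenerate $U$-statistic of degree 2, and formulas for the limiting cumulants of such statistics go back to O'Neil and Redner \cite{OR}. The vanishing of cumulants at cut vertices is familiar from cluster expansions; this fact and the independence of edge variables along a forest are used for random geometric graphs in \cite{Luo,BGPS}. The case $r=2$ of Lemma \ref{lem:necklace} below is contained in a variance calculation in \cite{BM}, and its vertex count resembles the degree count behind the invariance principle of \cite{DB}. Our contribution is to apply this reasoning to the monochromatic copies themselves, so that neither the reduction to a quadratic form nor the Gaussian replacement is needed.

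\subsection{Convergence of Graphs and Multiplexes}

We use the terminology of \cite{Lovasz,DB}. A \emph{kernel} is a bounded symmetric measurable function $K:[0,1]^2\to\R$, and a \emph{graphon} is a kernel with values in $[0,1]$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2([0,1]^2)$. The \emph{cut norm} is $\|K\|_\square:=\sup_{A,B}|\int_{A\times B}K|$, where $A,B\subseteq[0,1]$ are measurable. The \emph{empirical graphon} of $G_n$ is $W^{G_n}(x,y):=\I\{(\lceil nx\rceil,\lceil ny\rceil)\in E(G_n)\}$.

A \emph{$d$-multiplex} is a tuple $\bm G_n=(G_n^{(1)},\dots,G_n^{(d)})$ of simple graphs on $[n]$, called its \emph{layers}, and a \emph{$d$-graphon} is a tuple $\bm W=(W_1,\dots,W_d)$ of graphons. Write $\bm W^{\bm G_n}$ for the tuple of empirical graphons of the layers.

\begin{definition}\label{def:convergence}
The sequence $\bm G_n$ \emph{converges to $\bm W$ in the joint cut-metric} if
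\[
\inf_\phi\sum_{i=1}^d\big\|(W^{G_n^{(i)}})^\phi-W_i\big\|_\square\to0 .
\]
Here $\phi$ runs over the measure-preserving bijections of $[0,1]$, and $W^\phi(x,y):=W(\phi(x),\phi(y))$.
\end{definition}

Let $F$ be a loopless multigraph in which every edge $e$ carries a label $\ell(e)\in[d]$. Its \emph{density} in $\bm W$ is
\[
t(F,\bm W):=\int_{[0,1]^{V(F)}}\prod_{e=(a,b)\in E(F)}W_{\ell(e)}(x_a,x_b)\prod_{a\in V(F)}\dd x_a .
\]
For a single kernel $K$ we drop the labels and write $t(F,K)$. In particular, if $\{\lambda_s(K)\}_{s\ge1}$ are the eigenvalues of the integral operator with kernel $K$, the spectral theorem gives (see \cite[Section 7.5]{Lovasz})
\begin{equation}\label{eq:cycle}
t(C_r,K)=\int_{[0,1]^r}K(x_1,x_2)K(x_2,x_3)\cdots K(x_r,x_1)\,\dd x_1\cdots\dd x_r=\sum_{s\ge1}\lambda_s(K)^r
\end{equation}
for $r\ge2$. The cycle $C_2$ is a double edge, so $t(C_2,K)=\|K\|^2$.

\subsection{Statement of the Results}

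Fix simple graphs $\cH=(H_1,\dots,H_d)$, not necessarily connected. The standardized counts are
\begin{equation}\label{eq:Gamma}
\Gamma(H,G_n):=|\Aut(H)|\,c^{|V(H)|-\frac32}\,\frac{T(H,G_n)-\E T(H,G_n)}{n^{|V(H)|-1}},
\end{equation}
and we collect them in the vector $\bm\Gamma(\cH,\bm G_n):=(\Gamma(H_i,G_n^{(i)}))_{1\le i\le d}$. Two definitions from \cite{DB} are needed to describe its limit.

\begin{definition}\label{def:WH}
The \emph{2-point conditional kernel} of a graph $H$ in a graphon $W$ is
\[
W_H(x,y):=\sum_{a\ne b\in V(H)}\int\prod_{(u,v)\in E(H)}W(x_u,x_v)\prod_{u\notin\{a,b\}}\dd x_u\,\bigg|_{x_a=x,\ x_b=y},
\]
where the sum is over ordered pairs. We abbreviate $(W^{G_n})_H$ to $W^{G_n}_H$.
\end{definition}

\begin{definition}
For $a\ne b\in V(H)$ and $a'\ne b'\in V(H')$, the \emph{join} $H\bigotimes_{(a,b),(a',b')}H'$ is formed from disjoint copies of $H$ and $H'$ by gluing $a$ to $a'$ and $b$ to $b'$. If this creates a double edge, only one of the two edges is kept.
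\end{definition}

The following is the main theorem of \cite{DB}, with the convergence of moments added.

\begin{thm}\label{thm:main}
Let $\bm G_n$ converge to $\bm W$ in the joint cut-metric, and assume that the limits
\begin{equation}\label{eq:overlap}
\rho_{ij}:=\lim_{n\to\infty}\big\langle W^{G_n^{(i)}}_{H_i},W^{G_n^{(j)}}_{H_j}\big\rangle,\qquad 1\le i\ne j\le d,
\end{equation}
exist. For $1\le i,j\le d$, put
\[
\rho_{ii}:=\sum_{\substack{a\ne b\in V(H_i)\\ a'\ne b'\in V(H_i)}}t\Big(H_i\bigotimes_{(a,b),(a',b')}H_i,\,W_i\Big)
\quad\text{and}\quad
\sigma_{ij}:=\rho_{ij}-\big\langle (W_i)_{H_i},(W_j)_{H_j}\big\rangle .
\]
Then $\Sigma:=(\sigma_{ij})_{1\le i,j\le d}$ is positive semidefinite, and
\begin{equation}\label{eq:limit}
\bm\Gamma(\cH,\bm G_n)\xrightarrow{D}\sqrt{\frac{c-1}{2c}}\,\bm Z+\frac1{2\sqrt c}\sum_{k=1}^{c-1}\left(\int_{[0,1]^2}(W_i)_{H_i}(x,y)\,\dd B^{(k)}_x\dd B^{(k)}_y\right)_{1\le i\le d},
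\end{equation}
where
\begin{itemize}
\item $\bm Z\sim N_d(0,\Sigma)$;
\item $B^{(1)},\dots,B^{(c-1)}$ are standard Brownian motions on $[0,1]$, independent of each other and of $\bm Z$, and the integrals are Wiener--It\^o integrals.
\end{itemize}
Moreover, all mixed moments converge in \eqref{eq:limit}.
\end{thm}

We derive the cumulant formula in Section \ref{sec:cumulant} and deduce Theorem \ref{thm:main} in Section \ref{sec:proof}. Section \ref{sec:examples} contains two examples, and Appendix \ref{sec:appendix} proves two standard facts about densities. Besides \eqref{eq:cycle}, we quote only the basic properties of cumulants, the law of a double Wiener--It\^o integral, the method of moments, and the Cram\'er--Wold device.

\subsection{Asymptotic Notation}
Constants hidden by $O(\cdot)$ may depend on $c$, on $\cH$, on the order $r$ of the cumulant, and on the vector $\bm\alpha$ introduced below. They never depend on $n$ or $\bm G_n$.

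\section{A General Cumulant Formula}\label{sec:cumulant}

The \emph{joint cumulant} of random variables $Y_1,\dots,Y_r$ having all moments is
\begin{equation}\label{eq:kappa}
\kappa(Y_1,\dots,Y_r):=\sum_{\pi}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{J\in\pi}\E\prod_{j\in J}Y_j,
\end{equation}
where $\pi$ runs over the partitions of $[r]$. It is symmetric and multilinear. It vanishes if the variables can be divided into two nonempty groups that are independent of each other, in particular if $r\ge2$ and one of them is constant. Write $\kappa_r(Y):=\kappa(Y,\dots,Y)$. The moments of $Y$ are universal polynomials in its cumulants, and $\log\E e^{\theta Y}=\sum_{r\ge1}\kappa_r(Y)\theta^r/r!$ for small $|\theta|$ if the left side is finite near $0$. See \cite[Chapter 3]{PT} for these facts.

Fix $\bm\alpha\in\R^d$ and define the kernel
\begin{equation}\label{eq:Kn}
K_n:=\sum_{i=1}^d\alpha_iW^{G_n^{(i)}}_{H_i}.
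\end{equation}
The next result holds for every multiplex; no convergence is assumed.

\begin{ppn}\label{ppn:cumulant}
For every $r\ge2$,
\[
\kappa_r\big(\bm\alpha^\top\bm\Gamma(\cH,\bm G_n)\big)=\frac{(c-1)(r-1)!}{2c^{r/2}}\,t(C_r,K_n)+O\Big(\frac1n\Big).
\]
\end{ppn}

To prove it, associate with each nonempty $S\subseteq[n]$ the mean-one variable
\[
Y_S:=c^{|S|-1}\,\I\{S\text{ is monochromatic}\}.
\]
Given nonempty sets $S_1,\dots,S_r\subseteq[n]$, not necessarily distinct, let $\deg(u):=|\{j:u\in S_j\}|$. Call the vertex $u$ \emph{shared} if $\deg(u)\ge2$.

\begin{definition}
The tuple $(S_1,\dots,S_r)$ is a \emph{necklace} if every shared vertex lies in exactly two of the sets, and the multigraph on $[r]$ with one edge $(j,k)$ for each shared vertex in $S_j\cap S_k$, $j<k$, is a cycle of length $r$.
\end{definition}

A necklace has $r$ shared vertices, so it covers exactly $\sum_j(|S_j|-1)$ vertices. Among tuples covering at least this many vertices, only necklaces have a nonzero cumulant:

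\begin{lem}\label{lem:necklace}
Let $r\ge2$, and suppose $|S_1\cup\dots\cup S_r|\ge m:=\sum_{j=1}^r(|S_j|-1)$. Then
\[
\kappa(Y_{S_1},\dots,Y_{S_r})=
\begin{cases}
c-1&\text{if $(S_1,\dots,S_r)$ is a necklace},\\
0&\text{otherwise}.
\end{cases}
\]
\end{lem}

\begin{proof}
If we condition on the colors of a set of vertices that meets $S$ in at most one point, then $S$ is monochromatic with probability $c^{1-|S|}$, whatever these colors are. Hence
\begin{equation}\label{eq:leaf}
Y_S\text{ is independent of }(X_u)_{u\in A}\quad\text{whenever }|S\cap A|\le1 .
\end{equation}

Suppose that the cumulant is nonzero. By \eqref{eq:leaf}, every $S_j$ contains at least two shared vertices. Therefore
\[
m\le|S_1\cup\dots\cup S_r|=\sum_{j=1}^r\sum_{u\in S_j}\frac1{\deg(u)}\le\sum_{j=1}^r\Big(|S_j|-2+\frac12+\frac12\Big)=m .
\]
Equality forces every $S_j$ to contain exactly two shared vertices, each lying in exactly two sets. So the associated multigraph on $[r]$ is 2-regular. It is also connected, since otherwise the variables would split into two independent groups. Thus the tuple is a necklace.

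Conversely, consider a necklace. A nonempty proper subset $J\subset[r]$ induces a union of paths in the cycle, so some $S_j$ with $j\in J$ meets $\bigcup_{k\in J\setminus\{j\}}S_k$ in at most one vertex. By \eqref{eq:leaf} and induction on $|J|$, we get $\E\prod_{j\in J}Y_{S_j}=1$. On the other hand, all $r$ sets are monochromatic if and only if their union is. The union has $m$ vertices, so $\E\prod_{j=1}^rY_{S_j}=c^m\cdot c^{1-m}=c$. Hence the sum \eqref{eq:kappa} agrees term by term with the sum for $\kappa(1,\dots,1)=0$, except that the one-block partition contributes $c$ instead of $1$. The cumulant is therefore $c-1$.
\end{proof}

Next we describe the graphs traced out by necklaces of copies. Let $\cF_r$ be the finite set of sequences $F=(i_j,a_j,b_j)_{1\le j\le r}$ with $i_j\in[d]$ and $a_j\ne b_j\in V(H_{i_j})$, and put $\alpha_F:=\alpha_{i_1}\cdots\alpha_{i_r}$. We also write $F$ for the following labeled multigraph. Take disjoint copies of $H_{i_1},\dots,H_{i_r}$, give the edges of the $j$-th copy the label $i_j$, and glue $b_j$ to $a_{j+1}$ for every $j$ (indices modulo $r$), keeping all edges. Then $|V(F)|=\sum_j(|V(H_{i_j})|-1)$.

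Inserting Definition \ref{def:WH} into each factor of the integral in \eqref{eq:cycle} and expanding the product gives, for every $d$-graphon $\bm U$ and every $r\ge2$,
\begin{equation}\label{eq:expansion}
t\Big(C_r,\sum_{i=1}^d\alpha_i(U_i)_{H_i}\Big)=\sum_{F\in\cF_r}\alpha_F\,t(F,\bm U).
\end{equation}

\begin{proof}[Proof of Proposition \ref{ppn:cumulant}]
Let $\cP$ be the disjoint union of the sets $\Inj(H_i,G_n^{(i)})$, $1\le i\le d$, and give each member $\psi$ of the $i$-th set the weight $w(\psi):=\alpha_in^{1-|V(H_i)|}$. By \eqref{eq:T} and \eqref{eq:Gamma},
\[
\sqrt c\;\bm\alpha^\top\bm\Gamma(\cH,\bm G_n)=\sum_{\psi\in\cP}w(\psi)\,(Y_{\underline{\psi}}-1).
\]
So, by multilinearity,
\[
c^{r/2}\,\kappa_r\big(\bm\alpha^\top\bm\Gamma(\cH,\bm G_n)\big)=\sum_{\psi_1,\dots,\psi_r\in\cP}w(\psi_1)\cdots w(\psi_r)\,\kappa(Y_{\underline{\psi}_1},\dots,Y_{\underline{\psi}_r}).
\]
Fix the layers $i_1,\dots,i_r$ to which $\psi_1,\dots,\psi_r$ belong, and let $m=\sum_j(|V(H_{i_j})|-1)$. Every term is $O(n^{-m})$, and only $O(n^{m-1})$ tuples cover fewer than $m$ vertices. Lemma \ref{lem:necklace} applies to all the other tuples. Thus
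\begin{equation}\label{eq:necklacesum}
c^{r/2}\,\kappa_r\big(\bm\alpha^\top\bm\Gamma(\cH,\bm G_n)\big)=(c-1)\,\Lambda+O(1/n),
\end{equation}
where $\Lambda$ is the total weight $\sum w(\psi_1)\cdots w(\psi_r)$ of the tuples whose images form a necklace.

The cycle of a necklace can be traversed in exactly two ways starting from the index $1$. (For $r=2$ they differ in which shared vertex is used first.) So the pairs consisting of a necklace tuple and a traversal have total weight $2\Lambda$. A traversal visits the indices $2,\dots,r$ in one of $(r-1)!$ orders, and permuting $\psi_2,\dots,\psi_r$ shows that all orders carry the same total weight.

A pair with the order $1,2,\dots,r$ is a necklace tuple together with a listing $u_1,\dots,u_r$ of its shared vertices such that $u_j,u_{j+1}\in\underline{\psi}_j$ for all $j$ modulo $r$. Setting $a_j=\psi_j^{-1}(u_j)$ and $b_j=\psi_j^{-1}(u_{j+1})$ defines an element $F\in\cF_r$. The maps $\psi_j$ then combine into an injective map $V(F)\to[n]$ that sends each edge with label $i$ to an edge of $G_n^{(i)}$. Conversely, every $F\in\cF_r$ with such a map comes from exactly one pair, obtained by restricting the map to the $r$ copies. Writing $\mathrm{inj}(F,\bm G_n)$ for the number of such maps, we obtain
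\[
\frac{2\Lambda}{(r-1)!}=\sum_{F\in\cF_r}\alpha_F\,\frac{\mathrm{inj}(F,\bm G_n)}{n^{|V(F)|}}=\sum_{F\in\cF_r}\alpha_F\,t(F,\bm W^{\bm G_n})+O(1/n),
\]
because only $O(n^{|V(F)|-1})$ maps $V(F)\to[n]$ fail to be injective. By \eqref{eq:expansion}, the last sum is $t(C_r,K_n)$. Substituting in \eqref{eq:necklacesum} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $\bm\alpha\in\R^d$, let $K_n$ be as in \eqref{eq:Kn}, and put $K:=\sum_{i=1}^d\alpha_i(W_i)_{H_i}$. We first find the limits of the cycle densities.

\begin{lem}\label{lem:cycles}
Under the assumptions of Theorem \ref{thm:main},
\[
\lim_{n\to\infty}t(C_r,K_n)=
\begin{cases}
t(C_2,K)+\bm\alpha^\top\Sigma\bm\alpha&\text{if }r=2,\\
t(C_r,K)&\text{if }r\ge3.
\end{cases}
\]
Moreover, $\bm\alpha^\top\Sigma\bm\alpha\ge0$.
\end{lem}

\begin{proof}
For $r\ge3$, every $F\in\cF_r$ is a simple graph, since two of its $r$ constituent copies share at most one vertex. The claim then follows from \eqref{eq:expansion} and the counting lemma (Lemma \ref{lem:counting}).

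For $r=2$, we have
\[
t(C_2,K_n)=\sum_{i,j=1}^d\alpha_i\alpha_j\big\langle W^{G_n^{(i)}}_{H_i},W^{G_n^{(j)}}_{H_j}\big\rangle .
\]
For $i\ne j$ the inner product tends to $\rho_{ij}$ by \eqref{eq:overlap}. For $i=j$, by \eqref{eq:expansion}, it is the sum of the densities in $W^{G_n^{(i)}}$ of all joins of $H_i$ with itself, but with any double edge retained. An empirical graphon takes only the values $0$ and $1$, so a double edge can be replaced by a single one. By Lemma \ref{lem:counting}, the sum then tends to $\rho_{ii}$. Hence $t(C_2,K_n)\to\sum_{i,j}\alpha_i\alpha_j\rho_{ij}=\|K\|^2+\bm\alpha^\top\Sigma\bm\alpha$.

Finally, the kernels $K_n$ and $K$ are uniformly bounded, so Lemma \ref{lem:fatou} shows that this limit is at least $\|K\|^2$.
\end{proof}

Since $\bm\alpha$ is arbitrary, $\Sigma$ is positive semidefinite, and the right side of \eqref{eq:limit} is well defined. Its inner product with $\bm\alpha$ is
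\[
L:=\sqrt{\frac{c-1}{2c}}\,\bm\alpha^\top\bm Z+\frac1{2\sqrt c}\sum_{k=1}^{c-1}I_2^{(k)}(K),
\]
where $I_2^{(k)}(K)$ is the double Wiener--It\^o integral of $K$ with respect to $B^{(k)}$. It is classical (see \cite[Chapters 6 and 7]{J97} or \cite[Section 2.7]{NP}) that this integral is distributed as $\sum_s\lambda_s(K)(\xi_s^2-1)$, with $\xi_s$ independent standard normal variables. Consequently, for small $|\theta|$,
\[
\log\E e^{\theta I_2^{(k)}(K)}=\sum_{s\ge1}\Big(-\theta\lambda_s(K)-\frac12\log\big(1-2\theta\lambda_s(K)\big)\Big)=\sum_{r\ge2}\frac{(2\theta)^r}{2r}\,t(C_r,K).
\]
The summands of $L$ are independent. So $\E e^{\theta L}$ is finite near $0$, we have $\kappa_1(L)=0$, and
\[
\kappa_r(L)=\frac{(c-1)(r-1)!}{2c^{r/2}}\Big(t(C_r,K)+\I\{r=2\}\,\bm\alpha^\top\Sigma\bm\alpha\Big),\qquad r\ge2 .
\]

By Proposition \ref{ppn:cumulant} and Lemma \ref{lem:cycles}, these are exactly the limits of the cumulants of the centered variable $\bm\alpha^\top\bm\Gamma(\cH,\bm G_n)$. Hence its moments converge to those of $L$. A law whose moment generating function is finite near $0$ is determined by its moments, so the method of moments gives $\bm\alpha^\top\bm\Gamma(\cH,\bm G_n)\xrightarrow{D}L$ \cite[Theorems 30.1 and 30.2]{Billingsley}. The Cram\'er--Wold device now yields \eqref{eq:limit}. Mixed moments converge because every monomial is a linear combination of powers of linear forms. \hfill$\qed$

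\begin{remark}
Proposition \ref{ppn:cumulant} also shows that \eqref{eq:overlap} must hold whenever $\bm\Gamma(\cH,\bm G_n)$ converges in distribution. Indeed, the cases $r=2$ and $r=4$ bound the fourth moments, so convergence in distribution forces the covariances to converge. By the case $r=2$, the covariances equal $\frac{c-1}{2c}$ times the inner products in \eqref{eq:overlap}, up to $O(1/n)$.
\end{remark}

\section{Examples}\label{sec:examples}

We close with two examples in which the cumulant formula explains a feature of Theorem \ref{thm:main}. Both use $W_{K_2}=2W$.

\begin{example}[The Gaussian component]
Let $d=1$ and $H_1=K_2$, and let $G_n$ converge to the constant graphon $p\in(0,1)$. With $K_n=2W^{G_n}$, we have $t(C_r,K_n)\to(2p)^r$ for $r\ge3$. However, $t(C_2,K_n)\to4p$ rather than $4p^2$, because in a graph a double edge has the same density as a single edge. An excess in the second cumulant alone corresponds to an independent Gaussian summand:
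\[
\Gamma(K_2,G_n)\xrightarrow{D}\sqrt{\frac{2(c-1)p(1-p)}{c}}\;Z+\frac{p}{\sqrt c}\big(\chi^2_{c-1}-(c-1)\big),
\]
where $Z\sim N(0,1)$ is independent of the $\chi^2_{c-1}$ variable.
\end{example}

\begin{example}[Joint convergence of the layers]
It is shown in \cite[Section 4]{DB} that the limits of the individual layers and the overlaps \eqref{eq:overlap} do not determine the limit law. This can already be seen in a third cumulant. Let $d=3$ and $H_1=H_2=H_3=K_2$, and suppose the assumptions of Theorem \ref{thm:main} hold. Comparing coefficients of $\alpha_1\alpha_2\alpha_3$ in Proposition \ref{ppn:cumulant} gives
\[
\kappa\big(\Gamma(K_2,G_n^{(1)}),\Gamma(K_2,G_n^{(2)}),\Gamma(K_2,G_n^{(3)})\big)\to\frac{8(c-1)}{c^{3/2}}\int_{[0,1]^3}W_1(x,y)W_2(y,z)W_3(z,x)\,\dd x\,\dd y\,\dd z .
\]
Split the vertices into four parts $A_1,\dots,A_4$ whose sizes differ by at most one. Let the first layer be the complete bipartite graph between $A_1$ and $A_2$, and the second the one between $A_2$ and $A_3$. For the third layer, join $A_3$ completely either to $A_1$ or to $A_4$. The two choices have the same layer-by-layer limits, and in both cases all $\rho_{ij}$ with $i\ne j$ vanish. Yet the integral above is $1/64$ for the first choice and $0$ for the second.
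\end{example}

\appendix

\section{Two Facts about Densities}\label{sec:appendix}

The first fact is the counting lemma for graphs with labeled edges \cite[Lemma 10.24]{Lovasz}. We include its short proof.

\begin{lem}\label{lem:counting}
If $\bm G_n$ converges to $\bm W$ in the joint cut-metric, then $t(F,\bm W^{\bm G_n})\to t(F,\bm W)$ for every simple graph $F$ with edge labels in $[d]$.
\end{lem}

\begin{proof}
Densities do not change when the same measure-preserving bijection is applied to all layers. So it suffices to show that $|t(F,\bm U)-t(F,\bm W)|\le|E(F)|\max_i\|U_i-W_i\|_\square$ for every $d$-graphon $\bm U$. Replace $\bm U$ by $\bm W$ one edge at a time. At the step for an edge $(a,b)$ with label $i$, fix all variables except $x_a$ and $x_b$. No other edge joins $a$ and $b$, so the change in the integrand has the form $(U_i-W_i)(x_a,x_b)f(x_a)g(x_b)$ with $0\le f,g\le1$. Writing $f=\int_0^1\I\{f>\tau\}\,\dd\tau$, and likewise for $g$, bounds the absolute value of its integral by $\|U_i-W_i\|_\square$.
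\end{proof}

The second fact is needed only to verify that $\Sigma$ is a covariance matrix.

\begin{lem}\label{lem:fatou}
Let $K,K_1,K_2,\dots$ be kernels bounded in absolute value by $M>0$. If $t(C_r,K_n)\to t(C_r,K)$ for all $r\ge3$, then $\|K\|^2\le\liminf_n\|K_n\|^2$.
\end{lem}

\begin{proof}
All eigenvalues lie in $[-M,M]$. On this interval the polynomials $q_k(x):=x^2\big(1-(1-x^2/M^2)^k\big)$ are nonnegative and increase to $x^2$ as $k\to\infty$. They contain only monomials of degree at least $4$, so \eqref{eq:cycle} gives
\[
\sum_s q_k(\lambda_s(K))=\lim_{n\to\infty}\sum_s q_k(\lambda_s(K_n))\le\liminf_{n\to\infty}\|K_n\|^2 .
\]
As $k\to\infty$, the left side increases to $\sum_s\lambda_s(K)^2=\|K\|^2$.
\end{proof}

\end{document}
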